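\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\btau}{\boldsymbol\tau}
\newcommand{\V}{\boldsymbol V_B^p}
\newcommand{\Ds}{D^\star}
\newcommand{\Ns}{\nabla^\star}
\newcommand{\Rey}{\mathcal{R}e}
\newcommand{\R}{\mathbb R}

\title{A short proof of existence and uniqueness\\ for generalized Newtonian flows in curved pipes}
\author{Claude}
\date{Autonomous unpublished manuscript}

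\begin{document}
\maketitle

\begin{abstract}
\noindent We consider a fluid with shear-dependent viscosity, driven through a curved pipe by a constant pressure drop. We give a short proof of Arada's theorems on steady, fully developed flows: existence, uniqueness for small Reynolds numbers, and bounds for the whole flow and its secondary part. One argument covers shear-thickening and shear-thinning fluids. All the estimates are recovered with their original constants. One uniqueness constant, which does not follow from the original proof, is corrected.
\end{abstract}

\section{Introduction}

Curved pipes occur throughout hydraulics and in the circulation of blood. In a bend, the centrifugal force sets the fluid in motion across the section of the pipe. This secondary flow was observed by Eustice \cite{eustice} and computed for small curvature by Dean \cite{dean}. At higher flow rates, computations and experiments show more than one steady pattern (see e.g.\ \cite{masliyah}, \cite{nandakumar}).

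The existence and uniqueness theory of fully developed flows is due to Galdi and Robertson \cite{galdirobertson} for Newtonian fluids, and to Coscia and Robertson \cite{coscia} for second order fluids. Arada \cite{arada} treated viscosities of power type with exponent $p\geq\frac32$, a class whose analysis goes back to Ladyzhenskaya \cite{lady} and Lions \cite{lions}. The main results of \cite{arada}, Theorems 4.2 and 4.3, state that a weak solution exists for all data and is unique for small Reynolds numbers. They also bound the secondary flow by a multiple of the curvature ratio times the Reynolds number. The cases $p\geq2$ and $p<2$ are developed separately, each with its own Korn inequality, estimates of the convective term and of the stress, a priori bounds and passage to the limit. We know of no other proof.

Our purpose is to obtain both theorems from one short argument, based on three observations.
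\begin{itemize}
\item[(i)] The curvature terms in the Korn inequality need not be estimated. Revolving a field about the axis of the pipe's bend turns the required inequality into the usual one in $\R^3$, for every exponent and with the same constant.
\item[(ii)] With $q=\min(p,2)$, a single inequality in $L^q$ (Lemma \ref{weight}) yields the energy bound, the bound for the secondary flow and uniqueness. The two kinds of fluid then differ only in the values of two constants.
\item[(iii)] Monotonicity can be used before passing to the limit in the Galerkin equations. No limit of the stresses has to be identified, no density of smooth solenoidal fields is needed, and the endpoint $p=\frac32$ requires no special care.
\end{itemize}
The tools themselves are not new. From \cite{arada} we take the weak formulation, the test with the secondary flow, the use of H\"older's inequality with the viscosity as a weight, and the use of Poincar\'e's inequality in the variable $x_1$. The correspondence between axisymmetric fields and weighted spaces is standard \cite{bdm}, as is Lemma \ref{algebra} (see \cite{mnrr}). Point (iii) is Minty's device \cite{minty}, \cite{lions}. Lemma \ref{flux} uses a bounded field with prescribed divergence, an idea familiar from maximal flow problems \cite{strang}. No result of \cite{arada} is used in the proofs.

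Our statements depart from those of \cite{arada} in one constant. The uniqueness threshold printed there for $p\geq2$ is not the one that its proof gives. Our threshold is always better than the one that proof gives. It also implies the printed one, except for some sections of normalized area below $6.6\cdot10^{-5}$, for which we do not prove the printed one. Taken without any restriction, the printed threshold would imply uniqueness at every Reynolds number (see Remark \ref{constant}).

Sections 2 and 3 contain the equations, the notation and the classical facts that we quote. The theorems are stated in Section 4, and the common argument is given in Section 5. Sections 6 and 7 insert the constants for shear-thickening and shear-thinning flows. The pressure and the approximation for small curvature, also studied in \cite{arada}, are not discussed.

\section{Governing equations}

We use the dimensionless variables of \cite{arada}. The cross-section is a bounded domain $\Sigma\subset\R^2$ with $\sup_\Sigma|x|=1$. The curvature ratio is $\delta\in[0,1[$, the Reynolds number is $\Rey\geq0$, and the axial pressure drop is $G\in\R$. We set $B=1+\delta x_2$. For $\delta>0$, the pipe consists of the points
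\begin{equation}\label{torus}
y=\big(\delta^{-1}B\cos\theta,\ \delta^{-1}B\sin\theta,\ x_1\big),\qquad x\in\Sigma,\quad 0\leq\theta<2\pi,
\end{equation}
and vectors are written in the orthonormal frame
$$\ba_1=(0,0,1),\qquad \ba_2=(\cos\theta,\sin\theta,0),\qquad \ba_3=(-\sin\theta,\cos\theta,0).$$
The value $\delta=0$ corresponds to a straight pipe. A field $\bv=(v_1,v_2,v_3)$ is fully developed if its components depend only on $x$. Its gradient and rate of strain are
\begin{equation}\label{grad}
\Ns\bv=\begin{pmatrix}
\partial_1v_1&\partial_1v_2&\partial_1v_3\\
\partial_2v_1&\partial_2v_2&\partial_2v_3\\
0&-\delta v_3/B&\delta v_2/B
\end{pmatrix},\qquad
\Ds\bv=\tfrac12\big(\Ns\bv+(\Ns\bv)^\top\big).
\end{equation}
The extra stress is
$$\btau(\eta)=2\nu(\eta)\,\eta,\qquad \nu(\eta)=(1+|\eta|^2)^{\frac{p-2}2},$$
where $|\eta|^2=\eta:\eta=\sum\eta_{ij}^2$. With $\Ns\cdot$ the divergence in these coordinates, the velocity $\bu$ and the cross-sectional pressure $P$ satisfy
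\begin{equation}\label{equation}
\left\{\begin{array}{ll}
-\Ns\cdot\btau(\Ds\bu)+\Rey\,\bu\cdot\Ns\bu+\nabla P=\frac GB\,\ba_3&\quad\mbox{in }\Sigma,\\[1mm]
\partial_1(Bu_1)+\partial_2(Bu_2)=0&\quad\mbox{in }\Sigma,\\[1mm]
\bu=0&\quad\mbox{on }\partial\Sigma.
\end{array}\right.
\end{equation}

\section{Notation, assumptions and preliminary results}

We always assume $p\geq\frac32$, and we set
$$q=\min(p,2).$$
A prime denotes the conjugate exponent. No regularity of $\partial\Sigma$ is required.

\subsection{Algebraic results}

The secondary part of $\bv$ is $v=(v_1,v_2,0)$. The symbols $\nabla$ and $D$ stand for the operators (\ref{grad}) with $\delta=0$, so that $|\nabla\bv|\leq|\Ns\bv|$.

The matrix $\Ds v$ is $Dv$ with the additional entry $\delta v_2/B$ in position $(3,3)$. The matrix $\Ds\bv-\Ds v$ occupies the four remaining positions $(i,3)$ and $(3,i)$, $i=1,2$, where its entries are $\frac12B\,\partial_i(v_3/B)$. Hence, pointwise,
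\begin{equation}\label{split}
\Ds\bv:\Ds v=|\Ds v|^2,\qquad |Dv|\leq|\Ds v|\leq|\Ds\bv|,\qquad |B\nabla(v_3/B)|\leq\sqrt2\,|\Ds\bv|.
\end{equation}

\begin{lemma}\label{algebra}
For all $\eta,\xi\in\R^{3\times3}$,
$$\big(\btau(\eta+\xi)-\btau(\eta)\big):\xi\ \geq\ 2(q-1)\int_0^1\nu(\eta+t\xi)\,|\xi|^2\,dt\ \geq\ 0.$$
\end{lemma}

\begin{proof}
With $\zeta=\eta+t\xi$, we have
\[\frac d{dt}\,\btau(\zeta):\xi=2\nu(\zeta)\Big(|\xi|^2+(p-2)\frac{(\zeta:\xi)^2}{1+|\zeta|^2}\Big)\geq2(q-1)\nu(\zeta)|\xi|^2.\qedhere\]
\end{proof}

\subsection{Functional setting}

We write $\|\cdot\|_r$ for the norm of $L^r(\Sigma)$ and $(\cdot,\cdot)$ for the integral of a scalar product over $\Sigma$. We set
$$\|f\|_{r,B}=\|B^{1/r}f\|_r,\qquad m=\|1/B\|_\infty,\qquad n=\|B\|_\infty,$$
so that $\|f\|_r\leq m^{1/r}\|f\|_{r,B}$ and $mn\geq1$. Velocities belong to the separable reflexive space
$$\V=\big\{\bphi\in W^{1,p}_0(\Sigma)^3\ \big|\ \partial_1(B\varphi_1)+\partial_2(B\varphi_2)=0\big\},$$
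which contains the secondary part of each of its elements. Since $|\btau(\eta)|\leq2(1+|\eta|)^{p-1}$, the map $f\mapsto\btau(f)$ is continuous from $L^p$ to $L^{p'}$. We quote the following classical facts.

\medskip\noindent{\it Korn's inequality} (see \cite[Chapter 5]{mnrr}, and \cite{cassese} for explicit constants). For $1<r<\infty$ there is $K_r$, with $K_2=\sqrt2$, such that
\begin{equation}\label{korn3}
\|\nabla_y\Phi\|_{L^r(\R^3)}\leq K_r\big\|\tfrac12(\nabla_y\Phi+\nabla_y\Phi^\top)\big\|_{L^r(\R^3)}\qquad\mbox{for all }\Phi\in C_c^\infty(\R^3)^3.
\end{equation}

\noindent{\it Sobolev's inequalities} (see \cite[Chapter II]{galdi}). The embedding $W_0^{1,p}(\Sigma)\subset L^2(\Sigma)$ is compact. Since $q\geq\frac32$, there is $S=S(\Sigma,q)$ such that
\begin{equation}\label{sobolev}
\|\bphi\|_{2q'}\leq S\|\nabla\bphi\|_q\qquad\mbox{for all }\bphi\in W_0^{1,q}(\Sigma)^3.
\end{equation}
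In particular, $W^{1,p}_0(\Sigma)\subset L^{2p'}(\Sigma)$. Moreover \cite{federer},
\begin{equation}\label{iso}
\|f\|_2\leq\tfrac1{2\sqrt\pi}\|\nabla f\|_1\qquad\mbox{for all }f\in W_0^{1,1}(\Sigma).
\end{equation}

\noindent{\it Poincar\'e's inequality} (see \cite[Chapter II]{galdi}). If $\Sigma$ lies in a strip of width $2a$ with unit normal $e$, then
\begin{equation}\label{poincare}
\|f\|_r\leq a\|\partial_ef\|_r\qquad\mbox{for all }f\in W_0^{1,r}(\Sigma).
\end{equation}

\noindent{\it Brouwer's theorem} (see \cite[Chapter 1]{lions}). A continuous map $F$ from a finite dimensional space to its dual has a zero if $\langle F(v),v\rangle>0$ outside a bounded set.

\section{Weak formulation and statement of the main results}

The convective term is described by the trilinear form
$$b(\bu,\bv,\bphi)=(B\bu\cdot\Ns\bv,\bphi)=\int_\Sigma B\,(\bu\otimes\bphi):\Ns\bv\,dx,$$
which is continuous on $W_0^{1,p}(\Sigma)^3$ because $W^{1,p}_0\subset L^{2p'}$.

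\begin{definition}
A weak solution of (\ref{equation}) is a field $\bu\in\V$ such that
\begin{equation}\label{weak}
\big(\btau(\Ds\bu),B\Ds\bphi\big)+\Rey\,b(\bu,\bu,\bphi)=(G,\varphi_3)\qquad\mbox{for all }\bphi\in\V.
\end{equation}
\end{definition}

The two theorems carry the same numbers as in \cite{arada}. The constants $\kappa_i$ are local to each theorem. We begin with shear-thickening fluids.

\begin{theorem}\label{main1}
Let $p\geq2$, and set
$$\kappa_1=\big(\tfrac m2\big)^{\frac12}|G||\Sigma|,\qquad
\kappa_2=\tfrac12m^{\frac32}|\Sigma|\,\kappa_1^2,\qquad
\kappa_3=\tfrac1{2\pi^{3/2}}\,n^{\frac12}m|\Sigma|^{\frac12}.$$
Then $(\ref{equation})$ has a weak solution, and every weak solution satisfies
\begin{gather}
\|\Ds\bu\|_{2,B}\leq\kappa_1,\qquad\|\Ds\bu\|_{p,B}\leq\kappa_1^{2/p},\qquad\|\nabla u_3\|_{2,B}\leq\sqrt2\,\kappa_1,\label{thick1}\\
\|Du\|_{2,B}\leq\kappa_2\,\delta\Rey,\qquad\|Du\|_{p,B}\leq(\kappa_2\,\delta\Rey)^{2/p}.\label{thick2}
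\end{gather}
The weak solution is unique if $\kappa_1\kappa_3\Rey<2$.
\end{theorem}

The counterpart for shear-thinning fluids is the following.

\begin{theorem}\label{main2}
Let $\frac32\leq p<2$, and set
\begin{gather*}
\kappa_1=\tfrac12m^{\frac1p}|G||\Sigma|^{\frac1{p'}},\qquad
M_0=\tfrac{\|B\|_1}{p-1}+\kappa_1^{p'},\qquad
\kappa_2=\kappa_1M_0^{\frac{2-p}p},\\
\kappa_3=p'\|B\|_1+\big(2^{\frac{2-p}2}\kappa_1\big)^{p'},\qquad
\kappa_4=2^{2-p}(1+\delta m)\kappa_2.
\end{gather*}
Then $(\ref{equation})$ has a weak solution, and every weak solution satisfies
\begin{equation}\label{thin}
\|\Ds\bu\|_{p,B}\leq\kappa_2,\qquad\|\Ds\bu\|_{p,B}^p\leq\kappa_3,\qquad
\|\nabla u_3\|_{p,B}\leq\kappa_4,\qquad\|Du\|_{p,B}\leq\kappa_5\,\delta\Rey.
\end{equation}
The weak solution is unique if $2\kappa_1\kappa_6M_0^{2(2-p)/p}\,\Rey<1$. Here $\kappa_5>0$ depends only on $\Sigma,p,G,m$, and $\kappa_6>0$ depends only on $\Sigma,p,m,n$.
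\end{theorem}

\begin{remark}\label{constant}
In \cite{arada}, Theorem \ref{main1} is printed with $\widehat\kappa_3=nm^{3/2}|\Sigma|^{3/4}$ in place of $\kappa_3$. This value comes from Lemma 5.4 there. The proof of that lemma gives
$$2^{\frac32}nm^{\frac32}S_{2,4}^2=\sqrt2\,nm^{\frac32}|\Sigma|^{\frac12},\qquad\mbox{where }S_{2,4}=2^{-\frac12}|\Sigma|^{\frac14},$$
whereas $\widehat\kappa_3$ is the same expression with $S_{2,4}^3$ in place of $S_{2,4}^2$. For every $\Sigma$, our range of Reynolds numbers is at least $(2\pi)^{3/2}>15$ times larger than the one that proof gives.

The printed condition $\kappa_1\widehat\kappa_3\Rey<2$ is covered whenever $|\Sigma|\geq(16\pi^6)^{-1}\approx6.5\cdot10^{-5}$, since then $\kappa_3\leq\widehat\kappa_3$. It is also covered for every convex section containing the origin (Remark \ref{convex}). We do not claim it for the remaining sections. Appendix A shows that, if it were sufficient for all sections, then uniqueness would hold in every curved pipe at every Reynolds number.
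\end{remark}

\section{An argument common to both kinds of flow}

\subsection{On the Korn inequality}

\begin{lemma}\label{korn}
For $1<r<\infty$ and $\bphi\in W_0^{1,r}(\Sigma)^3$, we have $\|\Ns\bphi\|_{r,B}\leq K_r\|\Ds\bphi\|_{r,B}$.
\end{lemma}

\begin{proof}
By density we may take $\bphi\in C_c^\infty(\Sigma)^3$. Both sides are then continuous in $\delta$, so we may take $\delta>0$. Define $\Phi(y)=\sum_i\varphi_i(x)\ba_i$ on the solid torus (\ref{torus}) and extend it by zero, so that $\Phi\in C_c^\infty(\R^3)^3$. The derivatives in the directions $\ba_1,\ba_2,\ba_3$ are $\partial_1$, $\partial_2$, $\frac\delta B\partial_\theta$, and we have $\partial_\theta\ba_2=\ba_3$, $\partial_\theta\ba_3=-\ba_2$. Thus $\Ns\bphi$ is the matrix of $\nabla_y\Phi$ in the orthonormal frame $(\ba_i)$. Since $dy=\delta^{-1}B\,dx\,d\theta$, the claim is (\ref{korn3}) divided by $(2\pi/\delta)^{1/r}$.
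\end{proof}

\subsection{Estimates on the convective term and extra stress tensor}

\begin{lemma}\label{skew}
For $\bu,\bv,\bphi\in\V$, we have $b(\bu,\bv,\bphi)=-b(\bu,\bphi,\bv)$. Moreover,
\begin{equation}\label{b}
b(\bu,\bv,\bv)=0,\qquad b(\bu,\bu,\bphi)=-(\bu\otimes\bu,B\Ds\bphi),\qquad b(\bu,\bu,u)=-\delta(u_3^2,u_2).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{grad}),
$$b(\bu,\bv,\bphi)=\int_\Sigma\Big(B\,(u_1\partial_1\bv+u_2\partial_2\bv)\cdot\bphi+\delta u_3(v_2\varphi_3-v_3\varphi_2)\Big)dx.$$
For arbitrary $\bv,\bphi\in C_c^\infty(\Sigma)^3$ this gives $b(\bu,\bv,\bphi)+b(\bu,\bphi,\bv)=(Bu,\nabla(\bv\cdot\bphi))=0$. By continuity, the sum vanishes for all $\bv,\bphi\in W_0^{1,p}(\Sigma)^3$. The first two identities in (\ref{b}) follow. For the third, write $b(\bu,\bu,u)=b(\bu,\bu-u,u)$ and insert $\bu-u=(0,0,u_3)$ in the formula above.
\end{proof}

In the next lemma, the argument of the viscosity is unrelated to the field being estimated. This is why it applies equally to a solution, to its secondary part and to the difference of two solutions.

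\begin{lemma}\label{weight}
For all matrix fields $f,\zeta\in L^p(\Sigma)$,
$$\|f\|_{q,B}^2\leq\big(\|B\|_1+\|\zeta\|_{q,B}^q\big)^{\frac{2-q}q}\int_\Sigma B\,\nu(\zeta)|f|^2\,dx.$$
\end{lemma}

\begin{proof}
If $p\geq2$, then $q=2$ and $\nu\geq1$. If $p<2$, H\"older's inequality gives
$$\int_\Sigma B|f|^p\,dx\leq\Big(\int_\Sigma B\,\nu(\zeta)|f|^2\,dx\Big)^{\frac p2}\Big(\int_\Sigma B\,\nu(\zeta)^{-\frac p{2-p}}\,dx\Big)^{\frac{2-p}2},$$
and $\nu(\zeta)^{-\frac p{2-p}}=(1+|\zeta|^2)^{\frac p2}\leq1+|\zeta|^p$.
\end{proof}

\subsection{Existence and uniqueness}

By Lemma \ref{korn} and (\ref{sobolev}), there are $k\geq0$ and $s>0$ such that
\begin{equation}\label{ks}
|(G,\varphi_3)|\leq2k\|\Ds\bphi\|_{q,B},\qquad\|\bphi\|_{2q'}\leq s\|\Ds\bphi\|_{q,B}\qquad\mbox{for all }\bphi\in\V.
\end{equation}
Given any such pair, we set
$$M=\tfrac{\|B\|_1}{q-1}+k^{q'},\qquad\Lambda=M^{\frac{2-q}q},\qquad
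\gamma=\tfrac12|\Sigma|^{\frac1q-\frac1{2q'}}s^3k^2\Lambda^2.$$

\begin{proposition}\label{general}
Problem $(\ref{equation})$ has a weak solution. Every weak solution satisfies
\begin{gather}
\|B\|_1+\|\Ds\bu\|_{q,B}^q\leq M,\qquad\|\Ds\bu\|_{q,B}\leq\Lambda k,\qquad
\int_\Sigma B\,\nu(\Ds\bu)|\Ds\bu|^2\,dx\leq\Lambda k^2,\label{global}\\
\|\Ds u\|_{q,B}\leq\Lambda\gamma\,\delta\Rey,\qquad
\int_\Sigma B\,\nu(\Ds\bu)|\Ds u|^2\,dx\leq\Lambda(\gamma\,\delta\Rey)^2.\label{secondary}
\end{gather}
The weak solution is unique if
\begin{equation}\label{small}
n^{1/q'}s^2k\Lambda^2\,\Rey<2(q-1).
\end{equation}
\end{proposition}

\begin{proof}
{\it Step 1. Global estimates.} We prove (\ref{global}) for every $\bu\in\V$ such that
\begin{equation}\label{energy}
\big(\btau(\Ds\bu),B\Ds\bu\big)\leq(G,u_3).
\end{equation}
Weak solutions have this property, because $b(\bu,\bu,\bu)=0$. Put $N=\|\Ds\bu\|_{q,B}$ and $\mu=\|B\|_1+N^q$. By Lemma \ref{weight}, (\ref{energy}) and (\ref{ks}),
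\begin{equation}\label{chain}
\mu^{-\frac{2-q}q}N^2\leq\int_\Sigma B\,\nu(\Ds\bu)|\Ds\bu|^2\,dx\leq kN.
\end{equation}
The inequality between weighted geometric and arithmetic means then gives
$$N^q\leq k^q\mu^{2-q}\leq(q-1)k^{q'}+(2-q)\mu.$$
Adding $\|B\|_1$ and rearranging, we find $\mu\leq M$. The other two bounds now follow from (\ref{chain}).

\medskip\noindent{\it Step 2. The secondary flow.} Take $\bphi=u$ in (\ref{weak}). By (\ref{split}), (\ref{b}), H\"older's inequality, (\ref{ks}) and (\ref{global}),
$$\int_\Sigma B\,\nu(\Ds\bu)|\Ds u|^2\,dx=\tfrac12\delta\Rey\,(u_3^2,u_2)
\leq\tfrac12\delta\Rey\,|\Sigma|^{\frac1q-\frac1{2q'}}\|\bu\|_{2q'}^2\|u\|_{2q'}
\leq\gamma\,\delta\Rey\,\|\Ds u\|_{q,B}.$$
By Lemma \ref{weight} and (\ref{global}), the left-hand side is at least $\Lambda^{-1}\|\Ds u\|_{q,B}^2$. This proves (\ref{secondary}).

\medskip\noindent{\it Step 3. Existence.} Let $\langle F(\bu),\bphi\rangle$ be the left-hand side of (\ref{weak}) minus its right-hand side. If $\|\Ds\bu\|_{q,B}>\Lambda k$, then (\ref{energy}) fails by Step 1, which means that $\langle F(\bu),\bu\rangle>0$. Let $E_1\subset E_2\subset\cdots$ be finite dimensional subspaces with dense union in $\V$. Brouwer's theorem gives $\bu^j\in E_j$ such that $F(\bu^j)$ vanishes on $E_j$.

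Each $\bu^j$ satisfies (\ref{energy}), and hence (\ref{global}). Thus $\Ds\bu^j$ is bounded in $L^p$; for $p>2$ we use here that $|\eta|^p\leq\nu(\eta)|\eta|^2$. By Lemma \ref{korn}, a subsequence of $(\bu^j)$ converges to some $\bu$, weakly in $\V$ and strongly in $L^2$. The products $\bu^j\otimes\bu^j$ are bounded in $L^{p'}$ and converge to $\bu\otimes\bu$ in $L^1$, so they converge weakly in $L^{p'}$. By (\ref{b}),
$$b(\bu^j,\bu^j,\bphi)\longrightarrow b(\bu,\bu,\bphi)\qquad\mbox{for all }\bphi\in\V.$$
Fix $\bphi\in E_i$. For $j\geq i$, Lemma \ref{algebra} and $b(\bu^j,\bu^j,\bu^j)=0$ give
$$\big(\btau(\Ds\bphi),B\Ds(\bphi-\bu^j)\big)+\Rey\,b(\bu^j,\bu^j,\bphi)-(G,\varphi_3-u_3^j)\ \geq\ \langle F(\bu^j),\bphi-\bu^j\rangle=0.$$
Each term on the left converges, and therefore
$$\big(\btau(\Ds\bphi),B\Ds(\bphi-\bu)\big)+\Rey\,b(\bu,\bu,\bphi)-(G,\varphi_3-u_3)\geq0.$$
By continuity, this holds for all $\bphi\in\V$. Take $\bphi=\bu+t\bpsi$ with $\bpsi\in\V$, use $b(\bu,\bu,\bu)=0$, divide by $t>0$ and let $t\to0$. We obtain $\langle F(\bu),\bpsi\rangle\geq0$. The same holds for $-\bpsi$, so $\bu$ is a weak solution.

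\medskip\noindent{\it Step 4. Uniqueness.} Let $\bu,\bv$ be weak solutions, and put $\bw=\bu-\bv$ and $\zeta_t=\Ds(\bv+t\bw)$. By (\ref{global}) and convexity, $\|B\|_1+\|\zeta_t\|_{q,B}^q\leq M$ for $0\leq t\leq1$. Lemmas \ref{algebra} and \ref{weight} give
$$\big(\btau(\Ds\bu)-\btau(\Ds\bv),B\Ds\bw\big)\geq2(q-1)\int_0^1\!\!\int_\Sigma B\,\nu(\zeta_t)|\Ds\bw|^2\,dx\,dt\geq\frac{2(q-1)}\Lambda\|\Ds\bw\|_{q,B}^2.$$
By (\ref{weak}) and $b(\bu,\bw,\bw)=0$, the left-hand side equals $-\Rey\,b(\bw,\bv,\bw)$. Finally,
$$|b(\bw,\bv,\bw)|=|(\bw\otimes\bw,B\Ds\bv)|\leq n^{1/q'}\|\bw\|_{2q'}^2\|\Ds\bv\|_{q,B}\leq n^{1/q'}s^2k\Lambda\,\|\Ds\bw\|_{q,B}^2.$$
Under (\ref{small}), these inequalities force $\Ds\bw=0$, and then $\bw=0$ by (\ref{ks}).
\end{proof}

It remains to evaluate $k$ and $s$.

\section{Shear-thickening flows}

\begin{proof}[Proof of Theorem \ref{main1}]
Here $q=2$ and $\Lambda=1$. Applying (\ref{iso}) to $|\bphi|$ and to $|\bphi|^2$, we get
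\begin{equation}\label{l2l4}
\|\bphi\|_2\leq\tfrac{|\Sigma|^{1/2}}{2\sqrt\pi}\|\nabla\bphi\|_2,\qquad
\|\bphi\|_4^2\leq\tfrac1{\sqrt\pi}\|\bphi\|_2\|\nabla\bphi\|_2.
\end{equation}
We also have $|(G,\varphi_3)|\leq|G||\Sigma|^{1/2}\|\bphi\|_2$ and, by Lemma \ref{korn}, $\|\nabla\bphi\|_2\leq\sqrt{2m}\,\|\Ds\bphi\|_{2,B}$. Hence (\ref{ks}) holds with
$$k=\frac{\kappa_1}{2\sqrt\pi}\leq\kappa_1,\qquad s^2=\frac{m|\Sigma|^{1/2}}\pi,\qquad\mbox{and then}\qquad
\gamma=\frac{\kappa_2}{4\pi^{5/2}}\leq\kappa_2,\qquad n^{\frac12}s^2k=\kappa_1\kappa_3.$$
Proposition \ref{general} gives existence, uniqueness and the $L^2$ bounds for $\Ds\bu$ and $Du$. The $L^p$ bounds in (\ref{thick1}) and (\ref{thick2}) follow from the last inequalities of (\ref{global}) and (\ref{secondary}), because $\nu(\Ds\bu)\geq|\Ds\bu|^{p-2}\geq|Du|^{p-2}$. The bound for $\nabla u_3$ follows from Lemma \ref{korn}.
\end{proof}

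\begin{remark}\label{convex}
Suppose that $\Sigma$ is convex and contains the origin. Its closure contains a segment of length $1$, and the triangles based on this segment show that $\Sigma$ lies in a strip of width $2|\Sigma|$. By (\ref{poincare}), the first constant in (\ref{l2l4}) may be replaced by $|\Sigma|$. This multiplies both $k$ and $s^2$ by $2(\pi|\Sigma|)^{1/2}$, and so replaces $\kappa_3$ by $2\pi^{-1/2}n^{1/2}m|\Sigma|^{3/2}$. The latter is at most $\widehat\kappa_3$ if $|\Sigma|\leq\frac12$, and larger areas are covered by Remark \ref{constant}.
\end{remark}

\section{Shear-thinning flows}

To reach the stated constants, we use the following bound for the flow rate.

\begin{lemma}\label{flux}
For $\bphi\in W_0^{1,p}(\Sigma)^3$, we have $\big|\int_\Sigma\varphi_3\,dx\big|\leq\frac1{\sqrt2}\|\Ds\bphi\|_1$.
\end{lemma}

\begin{proof}
The plane field $X=\frac B2\,x+\frac\delta4(1-|x|^2)\,(0,1)$ satisfies $\nabla\cdot X=B$ and
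$$B^2-4|X|^2=(1-|x|^2)\Big(B-\tfrac{\delta^2}4(1-|x|^2)\Big).$$
In the unit disc, $B\geq1-|x|\geq\frac12(1-|x|^2)$, and hence $|X|\leq B/2$. By (\ref{split}),
\[\Big|\int_\Sigma\varphi_3\,dx\Big|=\Big|\int_\Sigma X\cdot\nabla(\varphi_3/B)\,dx\Big|\leq\tfrac12\|B\nabla(\varphi_3/B)\|_1\leq\tfrac1{\sqrt2}\|\Ds\bphi\|_1.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Here $q=p$. Since $\|f\|_1\leq m^{1/p}|\Sigma|^{1/p'}\|f\|_{p,B}$, Lemma \ref{flux}, Lemma \ref{korn} and (\ref{sobolev}) give (\ref{ks}) with
$$k=\kappa_1/\sqrt2,\qquad s=m^{1/p}K_pS.$$
Then $M\leq M_0\leq\kappa_3$ and $\Lambda k\leq\kappa_2/\sqrt2$. Proposition \ref{general} gives existence and the first two bounds in (\ref{thin}).

For the third bound, write $\nabla u_3=g+(0,\delta u_3/B)$ with $g=B\nabla(u_3/B)$. Since $\Sigma\subset\{|x_1|<1\}$ and $\partial_1B=0$, inequality (\ref{poincare}) applied to $B^{1/p}u_3$ gives $\|u_3\|_{p,B}\leq\|\partial_1u_3\|_{p,B}\leq\|g\|_{p,B}$. By (\ref{split}) and (\ref{global}),
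$$\|\nabla u_3\|_{p,B}\leq(1+\delta m)\|g\|_{p,B}\leq\sqrt2\,(1+\delta m)\Lambda k\leq(1+\delta m)\kappa_2\leq\kappa_4.$$
The fourth bound follows from (\ref{secondary}): since $\|B\|_1\leq2|\Sigma|$, the number $\Lambda\gamma$ has a positive upper bound $\kappa_5$ depending only on $\Sigma,p,G,m$.

Finally, let $\kappa_6=n^{1/p'}s^2$. The assumption on $\Rey$ makes the left-hand side of (\ref{small}) smaller than $\frac12$, while the right-hand side is at least $1$.
\end{proof}

\appendix
\section{Change of the reference circle}

This appendix justifies the last sentence of Remark \ref{constant} and is not used in the proofs. The same pipe can be described with respect to different reference circles, and the printed condition depends on that choice.

Fix $p\geq2$ and data $(\Sigma,\delta,G,\Rey)$ with $0<\delta<1$. For small $\varepsilon>0$, let $\Sigma_\varepsilon$ be the image of $\Sigma$ under $x\mapsto x_\varepsilon=\varepsilon x-(0,t_\varepsilon)$, where $t_\varepsilon=1+\varepsilon\inf_\Sigma x_2+O(\varepsilon^2)$ is chosen so that $\sup_{\Sigma_\varepsilon}|x|=1$. Set
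$$\delta_\varepsilon=(t_\varepsilon+\varepsilon/\delta)^{-1},\qquad\beta=\varepsilon\delta_\varepsilon/\delta,\qquad
G_\varepsilon=\beta G/\varepsilon,\qquad\Rey_\varepsilon=\Rey/\varepsilon^2.$$
Since $\inf_\Sigma x_2+1/\delta>0$, we have $0<\delta_\varepsilon<1$ for small $\varepsilon$, so the new data are admissible. The new weight is $B_\varepsilon(x_\varepsilon)=\beta B(x)$, and the substitution $\bu_\varepsilon(x_\varepsilon)=\varepsilon\bu(x)$ preserves the matrix (\ref{grad}). Applied to $\bu$ and $\bphi$, it multiplies each term of (\ref{weak}) by $\beta\varepsilon^2$. It is therefore a bijection between the two sets of weak solutions.

We have $m_\varepsilon=m/\beta$, $n_\varepsilon=\beta n$ and $|\Sigma_\varepsilon|=\varepsilon^2|\Sigma|$. Thus the quantity $\kappa_1\kappa_3\Rey$ of Theorem \ref{main1} is unchanged, whereas
$$\kappa_1\widehat\kappa_3\Rey=2^{-\frac12}nm^2|G||\Sigma|^{\frac74}\Rey$$
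is multiplied by $\varepsilon^{1/2}$. Any data can therefore be brought to satisfy the printed condition. Its sufficiency for all sections would mean uniqueness at all Reynolds numbers, contrary to the multiple flows reported in \cite{masliyah} and \cite{nandakumar}. That evidence is numerical and experimental, and we do not claim a rigorous counterexample.

\end{document}
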